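\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bl}{\bar\ell}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\title{Single-source and multiway multiroute cuts\\ without logarithmic approximation factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
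A $k$-route cut is a set of edges or vertices whose removal leaves fewer than $k$ disjoint paths between prescribed pairs of vertices.
For $k=1$, the single-source problem is polynomial and the multiway problem has a $2$-approximation.
For $k\geq 2$ and general costs, the known approximation ratios for both problems are at least logarithmic in the number of terminals.
We show that \textsc{Single-Source $k$-Route Cut} has a deterministic polynomial-time $2^{\Oh(k)}$-approximation for every fixed $k$.
For $k=2$ we obtain the ratio $4$, together with the same bound on the flow-cut gap.
We also give a constant-factor approximation for \textsc{$2$-Route Multiway Cut}.
Both results for $k=2$ hold in the more general vertex-deletion setting.
\end{abstract}

\section{Introduction}\label{sec:intro}

The approximability of a cut problem depends heavily on which pairs of vertices have to be separated.
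Separating one source from a set of sinks is a minimum cut computation.
Separating all pairs in a set of terminals is NP-hard, but can be approximated within a factor of $2$, whether edges~\cite{DJPSY} or vertices~\cite{GVY04} are deleted.
For $r$ arbitrary pairs, region growing gives the ratio $\Oh(\log r)$~\cite{GVY96}.

In a \emph{multiroute} cut problem, the pairs need not be disconnected.
It is enough to bring their connectivity below a threshold $k$.
Such cuts are the natural obstructions to the fault-tolerant flows of Kishimoto~\cite{Kishimoto}, which are routed along $k$-tuples of disjoint paths.
The most studied case is the following one.
Throughout, $n$ is the number of vertices and $r=|T|$.

\defproblem{Single-Source $k$-Route Cut}{A graph $G$ with non-negative edge costs $c$, a source $s$, and a set $T\subseteq V(G)\setminus\{s\}$ of sinks.}{Find a cheapest set $F\subseteq E(G)$ such that no sink is joined to $s$ by $k$ edge-disjoint paths in $G-F$.}

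Bruhn et al.~\cite{BCHKS} gave a $2(k-1)$-approximation for unit costs.
General costs do not reduce to unit costs, since replacing an edge by parallel copies changes the connectivity.
Chekuri and Khanna~\cite{CK} observed that the problem is APX-hard already for $k=2$, and gave an $\Oh(\log n)$-approximation in that case.
Barman and Chawla~\cite{BC} improved this to $\Oh(\log r)$.
For larger $k$, Kolman and Scheideler~\cite{KS} obtained the ratio $2^{\Oh(k)}\log^2 r$.
When $k$ is part of the input, even the case of one sink is as hard to approximate as \textsc{Densest Subgraph} with a size constraint~\cite{GSS}, so we think of $k$ as fixed.

Two vertices are joined by two internally disjoint paths exactly when they lie on a common cycle.
For $k=2$, the vertex-deletion versions are therefore cycle-hitting problems.

\defproblem{Single-Source $2$-Route Node Cut}{A graph $G$ with non-negative vertex weights $w$, a source $s$, and a set $T\subseteq V(G)\setminus\{s\}$ of sinks.}{Find a lightest subset of $V(G)\setminus\{s\}$ that meets every cycle containing $s$ and a sink.}

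\defproblem{$2$-Route Node Multiway Cut}{A graph $G$ with non-negative vertex weights $w$, and a set $T\subseteq V(G)$ of terminals.}{Find a lightest subset of $V(G)$ that meets every cycle containing at least two terminals.}

The edge-deletion version of the last problem is \textsc{$2$-Route Multiway Cut}.
It was approximated within $\Oh(\log n\log r)$ by Chekuri and Khanna~\cite{CK}, and within $\Oh(\log^2 r)$ by Barman and Chawla~\cite{BC}, whose algorithm also handles vertex weights.
The later improvements, to $\Oh(\log^{3/2}r)$ by Chuzhoy et al.~\cite{CMVZ} and to $\Oh(\log r\log\log r)$ by Guruganesh et al.~\cite{GSS}, apply to arbitrary pairs.
Guruganesh et al.\ also gave an $\Oh(\log r)$-approximation for $k$-route multiway cuts that may exceed the connectivity threshold by a constant factor.
Jansen and Roy~\cite{JR} studied the unweighted vertex version under the name \textsc{Multiway Near-Separator}.
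They proved it fixed-parameter tractable, using a $14$-approximation for instances that are solved by a single forbidden vertex.

Thus every known ratio for general costs grows with $r$, although no such growth occurs for $k=1$.
To the best of our knowledge, it was open whether this dependence can be removed for any $k\geq2$, for either the single-source or the multiway problem.

\subsection{Our contribution}

We remove the dependence on $r$ for the single-source problem for every $k$, and for the multiway problem for $k=2$.
All our algorithms are deterministic and respect the connectivity threshold exactly.

\begin{theorem}\label{thm:k}
\textsc{Single-Source $k$-Route Cut} can be approximated within a factor of $17\cdot 96^{k}$ in time $L^{\Oh(k)}$, where $L$ is the length of the input.
\end{theorem}

For $k=2$ we get a small constant, relative to the natural linear program.
For $x\colon V(G)\to\mathbb{Q}_{\geq0}$ and a subgraph $H$, we call $x(H):=\sum_{v\in V(H)}x_v$ the \emph{$x$-length} of $H$.

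\begin{theorem}\label{thm:ss2}
Let $(G,w,s,T)$ be an instance of \textsc{Single-Source $2$-Route Node Cut}.
Let $x\geq 0$ satisfy $x_s=0$, and $x(C)\geq1$ for every cycle $C$ containing $s$ and a sink.
Then a solution of weight at most $4\sum_v w_vx_v$ can be found in polynomial time.
In particular, the problem has a $4$-approximation, and the single-source $2$-route flow-cut gap is at most $4$.
\end{theorem}

Here the flow-cut gap is the largest ratio between the weight of an optimal solution and the value of a maximum fractional packing of these cycles.

\begin{theorem}\label{thm:mw}
\textsc{$2$-Route Node Multiway Cut} and \textsc{$2$-Route Multiway Cut} can be approximated within a factor of $300$ in polynomial time.
\end{theorem}

We have optimized neither the constants nor the exponents of the running times.
We do not obtain a constant ratio for $k$-route multiway cuts with $k\geq3$, nor a vertex-deletion version of Theorem~\ref{thm:k}.

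\paragraph{Roadmap for general $k$.}
We view the problem as covering the sinks by vertex sets, where a set pays for all but $k-1$ of its boundary edges.
A random sample from the covering linear program serves each sink with constant probability, so plain repetition needs $\Theta(\log r)$ samples.
We show that buying a constant number of samples splits the sinks into two classes.
For the first class, the connectivity can fractionally be brought below $k-1$ at comparable cost, and we use induction on $k$.
For the second class, the value of the linear program has been halved.
To see this, we draw two more samples and uncross them with the bought ones.
An edge of one new sample is then needed only if the other new sample is the sole remaining sample that reaches it, which is unlikely by symmetry.
Charging an edge to the one sample that reaches it recalls the rounding of Kleinberg and Tardos~\cite{KT} for uniform metric labeling.

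\paragraph{Roadmap for $k=2$.}
Theorem~\ref{thm:ss2} follows from a threshold rounding of the labels that Suurballe and Tarjan~\cite{ST} use to compute shortest pairs of disjoint paths.
For the multiway problem, the cycle inequalities have a logarithmic integrality gap, as witnessed by cubic graphs of logarithmic girth.
We use stronger inequalities, in the spirit of the density inequalities for \textsc{Feedback Vertex Set}~\cite{CGHW}.
We do not separate them exactly, but follow the round-or-cut method of Carr et al.~\cite{CFLP}.
The rounding applies Theorem~\ref{thm:ss2} around each terminal, and then dismantles the graph by three local rules.
If it gets stuck, the remaining graph exhibits a violated inequality.

\paragraph{A remark on reductions between the problems.}
A vertex is made undeletable by giving it a sufficiently large weight.
If we subdivide every edge, give each new vertex the cost of its edge, and make the old vertices undeletable, then the vertex-deletion problems model edge deletion with internally disjoint paths.
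To model edge-disjoint paths, we also give each old vertex an undeletable false twin, which is neither a terminal nor the source.
Two old vertices then lie on a common cycle if and only if they were joined by two edge-disjoint paths.
Hence Theorems~\ref{thm:ss2} and~\ref{thm:mw} need only be proved for vertex deletion.

The multiway problem also contains \textsc{Subset Feedback Vertex Set}, for which constant ratios are known~\cite{ENZ,CM}.
Indeed, subdivide each edge incident with the prescribed set $S$ by an undeletable terminal.
A cycle then meets $S$ exactly when it contains two terminals.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects notation and three elementary lemmas.
Theorem~\ref{thm:k} is proved in Section~\ref{sec:k}, which is independent of the later sections.
Section~\ref{sec:ss2} proves Theorem~\ref{thm:ss2}, and Section~\ref{sec:mw} uses it to prove Theorem~\ref{thm:mw}.

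\section{Preliminaries}\label{sec:prelim}

Graphs are undirected and loopless.
Parallel edges are allowed in Section~\ref{sec:k}.
In Sections~\ref{sec:ss2} and~\ref{sec:mw} graphs are simple, which can be arranged by subdividing edges.
Costs and weights are scaled to be integers.

We use the ellipsoid method in two standard ways~\cite{GLS}.
First, a linear program with a polynomial-time separation algorithm can be solved in polynomial time, together with a basic optimal solution of its dual.
Second, consider a subset of $[0,1]^n$ defined by inequalities of polynomial encoding length, and an oracle that answers each queried point with a defining inequality that the point violates.
Then polynomially many such answers suffice to prove that the set is empty.

\subsection{Cuts}

For $R\subseteq V(G)$, let $\partial_G(R)$ be the set of edges with exactly one end in $R$, and let $d_G(R):=|\partial_G(R)|$.
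For all $R,R'\subseteq V(G)$ we have
\begin{align}
d_G(R\cap R')+d_G(R\cup R')&\leq d_G(R)+d_G(R'),\label{eq:sub}\\
d_G(R\setminus R')+d_G(R'\setminus R)&\leq d_G(R)+d_G(R').\label{eq:posi}
\end{align}
Given a source $s$, a \emph{region} is a subset of $V(G)\setminus\{s\}$.
We write $\lambda_G(t)$ for the maximum number of edge-disjoint paths from $s$ to $t$.
By Menger's theorem, this is the minimum of $d_G(R)$ over the regions $R$ containing $t$.

\begin{lemma}\label{lem:disjoint}
For every $q\geq0$, the vertices $t\neq s$ with $\lambda_G(t)\leq q$ can be covered by pairwise disjoint regions $R$ with $d_G(R)\leq q$.
\end{lemma}
\begin{proof}
Among the covers by regions with $d_G(R)\leq q$, take one minimizing $\sum|R|$.
Suppose two members $R,R'$ intersect.
By~\eqref{eq:posi} and symmetry we may assume $d_G(R\setminus R')\leq d_G(R)$.
Replacing $R$ by $R\setminus R'$ contradicts minimality.
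\end{proof}

\subsection{Vertex lengths}

Given $x\geq0$ on the vertices, we give the edge $uv$ the \emph{length} $\ell(uv):=(x_u+x_v)/2$, and we write $\dist$ for the resulting distance.
The length of a cycle equals its $x$-length.
A path with ends $u,v$ has $x$-length equal to its length plus $(x_u+x_v)/2$.
For $U\subseteq V(G)$ we set $\vol(U):=\sum_{v\in U}w_vx_v$.

\begin{lemma}\label{lem:sphere}
Let $a$ be a vertex, and let $S_\theta:=\{v: |\dist(a,v)-\theta|<x_v/2\}$.
For all but finitely many $\theta>0$, the set $S_\theta$ meets every path from $a$ to a vertex at distance at least $\theta$ from $a$.
Moreover, given $\rho>0$, one can find in polynomial time such a $\theta\in(0,\rho)$ with
\[w(S_\theta)\leq \vol(B)/\rho,\qquad\text{where } B:=\{v:\dist(a,v)<\rho+x_v/2\}.\]
\end{lemma}
\begin{proof}
Exclude the values $\dist(a,v)$ and $\dist(a,v)\pm x_v/2$.
A path as in the statement has an edge $uv$ with $\dist(a,u)<\theta<\dist(a,v)$.
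These two distances differ by at most $(x_u+x_v)/2$, so $u$ or $v$ is in $S_\theta$.
For $\theta$ uniform in $(0,\rho)$, a vertex $v$ is in $S_\theta$ with probability at most $x_v/\rho$, and with probability $0$ if $v\notin B$.
There are $\Oh(n)$ distinct sets $S_\theta$, so we can try them all.
\end{proof}

We call the set returned by Lemma~\ref{lem:sphere} the \emph{sphere} with center $a$ and radius $\rho$, and we call $B$ its \emph{territory}.

\subsection{Blocks}

A \emph{block} is a maximal connected subgraph without a cut vertex of its own.
A connected graph is \emph{$t$-centered} if all its blocks contain the vertex $t$.
A \emph{tie} between $v$ and $t$ is a cycle through both, the edge $vt$, or, if $v=t$, the single vertex $t$.
Ties are $t$-centered, and every vertex of a $t$-centered graph has a tie to $t$ inside that graph.

\begin{lemma}\label{lem:centered}
The union of two $t$-centered graphs is $t$-centered.
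If $H$ is $t$-centered and $P$ is a path with distinct ends in $H$, then $H\cup P$ is $t$-centered.
\end{lemma}
\begin{proof}
When a graph is enlarged, each old block lies in a new block.
This proves the first statement, and shows that every edge of $H$ lies in a block of $H\cup P$ containing $t$.
An edge of $P$ outside $H$ lies on a subpath of $P$ that meets $H$ in exactly its two ends.
So it lies on a cycle with an edge of $H$, and the two edges are in the same block.
\end{proof}

\section{Single-source cuts for every fixed threshold}\label{sec:k}

We delete the edges of cost $0$, so that all costs are positive integers.
It is convenient to work with the number $q\geq 0$ of paths that may remain.
In the end $q=k-1$.

\subsection{A covering relaxation}

For a region $R$, let $D(R)$ be obtained from $\partial_G(R)$ by removing its $q$ most expensive edges, or all its edges if there are fewer.
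Deleting $D(R)$ brings the connectivity of every vertex of $R$ down to at most $q$.
We define
\[
\LP_q(G,T):=\min\Bigl\{\sum_R c(D(R))\,y_R \;:\; y\geq0,\ \ \sum_{R\ni t}y_R\geq1\ \text{ for all } t\in T\Bigr\}.
\]
The dual has a variable $z_t\geq0$ for each sink, and a constraint $z(R\cap T)\leq c(D(R))$ for each region.
To separate these constraints, we try every set $B$ of at most $q$ edges and minimize $c(\partial_G(R)\setminus B)-z(R\cap T)$ over the regions $R$.
This is a minimum cut problem.
Thus we can find an optimal $y$ with at most $r$ non-zero entries in time $L^{\Oh(q+1)}$.

\begin{lemma}\label{lem:random}
Let $F$ be a random edge set such that $\Pr[\lambda_{G-F}(t)\leq q]\geq p>0$ for every $t\in T$.
Then $\LP_q(G,T)\leq 2\,\E[c(F)]/p$.
In particular, $\LP_{k-1}(G,T)$ is at most twice the cost of an optimal $k$-route cut.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:disjoint} to $G-F$.
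Each resulting region satisfies $c(D(R))\leq c(F\cap\partial_G(R))$, and an edge is on the boundary of at most two of them.
Let $y_R$ be the probability that $R$ is one of these regions, divided by $p$.
\end{proof}

We say that a family of regions \emph{covers} the vertices in its union.

\begin{lemma}\label{lem:sample}
Given an optimal $y$ with at most $r$ non-zero entries, one can list $\Oh(r^2)$ families of regions in polynomial time such that a uniformly random family $\cR$ from the list covers each sink with probability at least $3/7$, and
$\E\bigl[\sum_{R\in\cR}c(D(R))\bigr]\leq\LP_q(G,T)$.
\end{lemma}
\begin{proof}
Let $R_1,\dots,R_m$ be the support of $y$. We may assume $y\leq1$.
Take a prime $P$ with $4r\leq P\leq8r$, and choose $\alpha,\beta\in\{0,\dots,P-1\}$ uniformly and independently.
Put $R_j$ in $\cR$ if $(\alpha+j\beta)\bmod P<\lfloor Py_{R_j}\rfloor$.
These events are pairwise independent, and the $j$-th has probability between $y_{R_j}-1/P$ and $y_{R_j}$.
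This gives the bound on the cost.
The number $Z$ of chosen regions containing a given sink has mean $\mu\geq3/4$, and $\E[Z^2]\leq\mu+\mu^2$.
Hence $\Pr[Z>0]\geq\mu^2/\E[Z^2]\geq 3/7$.
\end{proof}

\subsection{Uncrossing two samples against the others}

Let $\cR_1,\dots,\cR_{N+2}$ be families of regions.
We think of the first $N$ as bought, and we write $a:=N+1$ and $b:=N+2$.
Set
\[F_i:=\bigcup_{R\in\cR_i}D(R),\qquad F_0:=F_1\cup\dots\cup F_N,\qquad G^*:=G-(F_0\cup F_a\cup F_b).\]
A sink $t$ is \emph{tight} if $\lambda_{G^*}(t)\geq q$, and a region is \emph{tight} if it contains a tight sink.
Let $V_i$ be the union of the tight regions of $\cR_i$.
For distinct $i,j\in\{1,\dots,N+2\}$, let $F_{i,j}$ be the set of edges of $F_i$ that have an end in $V_j$, and have no end in $V_h$ for any $h\notin\{i,j\}$.
These definitions treat the $N+2$ families symmetrically.

\begin{lemma}\label{lem:uncross}
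If a tight sink $t$ is covered by both $\cR_a$ and $\cR_b$, then its connectivity to $s$ in $G-(F_0\cup F_{a,b}\cup F_{b,a})$ is at most $q$.
\end{lemma}
\begin{proof}
We may assume that no bought family covers $t$, since otherwise $F_0$ suffices.
Write $d^*$ for $d_{G^*}$.
Every tight region has $d^*\geq q$.

Let $P\in\cR_i$ be tight.
The set $\partial_G(P)\setminus D(P)$ has at most $q$ edges and contains $\partial_{G^*}(P)$, so the two sets are equal.
Therefore
\begin{equation}\label{eq:tight}
d^*(P)=q,\quad\text{and every edge of $\partial_G(P)$ is in $F_i$ or in $G^*$.}
\end{equation}

Take $R\in\cR_a$ and $R'\in\cR_b$ containing $t$, and start with $Y:=R\cap R'$.
The regions $R$, $R'$ and $R\cup R'$ are tight, so~\eqref{eq:sub} gives $d^*(Y)\leq q$.
We now go through the tight regions $P$ of $\cR_1,\dots,\cR_N$ in any order.
At least one of $P\cap Y$ and $P\setminus Y$ is tight.
\begin{itemize}
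\item If $P\cap Y$ is tight, then $d^*(Y\cup P)\leq d^*(Y)$ by~\eqref{eq:sub} and~\eqref{eq:tight}. We replace $Y$ by $Y\cup P$.
\item Otherwise $d^*(Y\setminus P)\leq d^*(Y)$ by~\eqref{eq:posi} and~\eqref{eq:tight}. We replace $Y$ by $Y\setminus P$.
\end{itemize}
Since $t\notin P$, the set $Y$ remains a region containing $t$, with $d^*(Y)\leq q$.
In both cases, an edge on the new boundary of $Y$ either is in $\partial_G(P)$, or was on the old boundary and has no end in $P$.

Consider an edge $e$ on the final boundary that is neither in $G^*$ nor in $F_0$.
By~\eqref{eq:tight}, it is in none of the sets $\partial_G(P)$.
So $e\in\partial_G(R\cap R')$, and $e$ has no end in $V_1\cup\dots\cup V_N$.
By symmetry, suppose $e\in\partial_G(R)$.
Then $e\in F_a$ by~\eqref{eq:tight}, and $e$ has an end in $R'\subseteq V_b$.
Thus $e\in F_{a,b}$.
It follows that after deleting $F_0\cup F_{a,b}\cup F_{b,a}$, at most $d^*(Y)\leq q$ edges leave $Y$.
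\end{proof}

\begin{lemma}\label{lem:round}
Let $\Lambda:=\LP_q(G,T)>0$.
In time $L^{\Oh(q+1)}$ one can find an edge set $F_0$ and a set $T'\subseteq T$ such that
\begin{enumerate}
\item $c(F_0)\leq382\,\Lambda$,
\item $\LP_q(G-F_0,T\setminus T')\leq\Lambda/2$, and
\item $T'=\emptyset$ if $q=0$, and $\LP_{q-1}(G-F_0,T')\leq48\,\Lambda$ if $q\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N:=191$, and draw $\cR_1,\dots,\cR_{N+2}$ independently from the list of Lemma~\ref{lem:sample}.
Write $\omega:=(\cR_1,\dots,\cR_N)$.
Given $\omega$, let $T'$ be the set of sinks $t$ with $\Pr[t\text{ is not tight}\mid\omega]\geq1/12$.

If $q=0$, every sink is tight.
If $q\geq1$, we condition on $\omega$ and apply Lemma~\ref{lem:random} to $G-F_0$, with threshold $q-1$ and random set $(F_a\cup F_b)\setminus F_0$.
This set has expected cost at most $2\Lambda$, so the third property holds for every $\omega$.

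Given $\omega$, a sink of $T\setminus T'$ is tight and covered by both $\cR_a$ and $\cR_b$ with probability at least $(3/7)^2-1/12>1/12$.
Lemmas~\ref{lem:uncross} and~\ref{lem:random} give
\[\LP_q(G-F_0,T\setminus T')\leq24\,\E[c(F_{a,b})+c(F_{b,a})\mid\omega].\]
For a fixed $i$, the $N+1$ sets $F_{i,j}$ are disjoint subsets of $F_i$.
They are identically distributed, because the families are.
Hence $\E[c(F_{i,j})]\leq\Lambda/192$, and the left-hand side above has expectation at most $\Lambda/4$.
We also have $\E[c(F_0)]\leq191\Lambda$.
By Markov's inequality, each of the first two properties fails with probability less than $1/2$.
So some $\omega$ satisfies both.

There are $r^{\Oh(1)}$ outcomes of the $N+2$ draws.
We can therefore compute $F_0$ and $T'$ for every $\omega$, and test the first two properties.
\end{proof}

\subsection{Wrap-up}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
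Define $\alpha_{-1}:=0$ and $\alpha_q:=764+96\,\alpha_{q-1}$.
By induction on $q$, we find a set $F$ of cost at most $\alpha_q\LP_q(G,T)$ such that $\lambda_{G-F}(t)\leq q$ for every $t\in T$.

Let $\Lambda:=\LP_q(G,T)$.
If $\Lambda<1$, then every sink lies in a region $R$ with $c(D(R))<1$, that is, with $D(R)=\emptyset$. In this case there is nothing to delete.
Otherwise we apply Lemma~\ref{lem:round} and delete $F_0$.
If $q\geq1$, we serve $T'$ by a recursive call on $(G-F_0,T')$ with threshold $q-1$.
This round costs at most $(382+48\,\alpha_{q-1})\Lambda$.
We then repeat with $(G-F_0,T\setminus T')$.
As $\Lambda$ is at least halved in each round, the total cost is at most $2(382+48\,\alpha_{q-1})\Lambda=\alpha_q\Lambda$.

Initially $\Lambda\leq c(E(G))$, so there are $\Oh(L)$ rounds, each with at most one recursive call.
The recursion has depth at most $k$, which gives the running time.
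By Lemma~\ref{lem:random}, the approximation ratio is at most $2\alpha_{k-1}=2\cdot764\,(96^k-1)/95<17\cdot96^k$.
\end{proof}

\section{A constant flow-cut gap for two routes}\label{sec:ss2}

Let $G$, $w$, $s$, $T$ and $x$ be as in Theorem~\ref{thm:ss2}.
We may assume that $G$ is connected.
We write $\dist(v)$ for $\dist(s,v)$, and we fix a shortest-path tree rooted at $s$.
Following Suurballe and Tarjan~\cite{ST}, we replace each edge $uv$ by two arcs, with \emph{reduced lengths}
\[\bl(u,v):=\dist(u)+\ell(uv)-\dist(v)\geq0 .\]
Note that $\bl(u,v)+\bl(v,u)=x_u+x_v$.
Moreover,
\begin{equation}\label{eq:down}
\bl(u,v)=0\quad\text{whenever $uv$ is an edge and $u$ is an ancestor of $v$,}
\end{equation}
since the tree path from $u$ to $v$ has length at least $(x_u+x_v)/2$.

For $v\neq s$, let $\sigma(v)\in[0,\infty]$ be the minimum total reduced length of two distinct internally disjoint paths from $s$ to $v$.
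It can be computed by a minimum-cost flow.
It equals the minimum $x$-length of a cycle through $s$ and $v$, minus $2\dist(v)$.
Hence
\begin{equation}\label{eq:sink}
\sigma(t)+2\dist(t)\geq1\quad\text{for every sink $t$.}
\end{equation}

The next lemma is a vertex-disjoint form of the update rule of~\cite{ST}.

\begin{lemma}\label{lem:ST}
Let $uv$ be an edge with $v\neq s$, and let $a$ be the lowest common ancestor of $u$ and $v$.
\begin{enumerate}
\item If $uv$ is not in the tree and $a=s$, then $\sigma(v)\leq\bl(u,v)$.
\item If $uv$ is not in the tree and $a\notin\{s,v\}$, then $\sigma(v)\leq\sigma(z)+\bl(u,v)$ for every vertex $z\neq a$ on the tree path between $u$ and $v$.
\item If $a=v$, then $\sigma(v)\leq\sigma(u)+\bl(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, take the tree path to $v$, and the tree path to $u$ followed by $(u,v)$.

We prove the other two items together, setting $z:=u$ in the third.
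We may assume that $\sigma(z)$ is finite, and attained by paths $P_1,P_2$.
Let $J$ be the digraph formed by the tree directed away from $s$, the paths $P_1,P_2$, and the arc $(u,v)$.
Its total reduced length is at most $\sigma(z)+\bl(u,v)$.
By Menger's theorem, it suffices to show that no vertex $y\notin\{s,v\}$ meets all the $s$--$v$ paths of $J$, and that the arc $(s,v)$, if present, is not the only such path.

Such a vertex $y$ would be a proper ancestor of $v$.
If $y$ is strictly below $a$, then the tree path to $u$ followed by $(u,v)$ avoids it.
Otherwise $y\neq z$, so $P_1$ or $P_2$ avoids $y$.
From $z$ we can descend the tree either to $v$, or to $u$ and then use $(u,v)$. This also avoids $y$.

If the arc $(s,v)$ were the only path, then $v$ would be a child of $s$, so we would be in the third item.
But then one of $P_1,P_2$ avoids $v$, and it extends by $(u,v)$ to another path.
\end{proof}

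\begin{proof}[Proof of Theorem~\ref{thm:ss2}]
For $\theta\in(0,1)$, let
\[X_\theta:=\{v\neq s\;:\;|\sigma(v)-\theta|<x_v\ \text{ or }\ |2\dist(v)-(1-\theta)|<x_v\}.\]
For a uniformly random $\theta$, we have $\Pr[v\in X_\theta]\leq4x_v$.
There are $\Oh(n)$ distinct sets $X_\theta$.
So it suffices to show that $X_\theta$ is a solution for all but finitely many $\theta$.
We exclude the values $\sigma(v)$ and $\sigma(v)\pm x_v$, and those for which Lemma~\ref{lem:sphere} fails at $(1-\theta)/2$.

Call a vertex $v\neq s$ \emph{high} if $\sigma(v)>\theta$, and \emph{low} otherwise.
Outside $X_\theta$, high vertices satisfy $\sigma(v)>\theta+x_v$, and low vertices satisfy $\sigma(v)<\theta-x_v$.
In particular, if $uv$ is an edge of $G-X_\theta$ with $u$ high and $v$ low, then
\begin{equation}\label{eq:jump}
\sigma(u)>\sigma(v)+x_u+x_v .
\end{equation}

\begin{claim}\label{cl:high}
Let $uv$ be an edge of $G-X_\theta$ such that $u$ is high and $v$ is not the parent of $u$.
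Let $a$ be their lowest common ancestor.
Then $a\neq s$, and every vertex other than $a$ on the tree path between $u$ and $v$ is high.
\end{claim}
\begin{proof}
Suppose first that $a=u$.
By the third item of Lemma~\ref{lem:ST}, $\sigma(u)\leq\sigma(v)+x_u+x_v$.
So $v$ is high by~\eqref{eq:jump}.
If $uv$ is in the tree, we are done.
Otherwise the second item and~\eqref{eq:down} give $\sigma(z)\geq\sigma(v)>\theta$ for every $z\neq a$ on the path.

Suppose now that $a\neq u$, so that $uv$ is not in the tree.
Let $\tau:=0$ if $a=s$.
Otherwise let $\tau$ be the minimum of $\sigma(z)$ over the vertices $z\neq a$ of the path.
We must show that $\tau>\theta$, so assume $\tau<\theta$.
Lemma~\ref{lem:ST} gives $\sigma(u)\leq\tau+\bl(v,u)$.
If $v=a$, then~\eqref{eq:down} makes $u$ low, a contradiction.
So $v\neq a$, and we also have $\tau\leq\sigma(v)\leq\tau+\bl(u,v)$.
Adding the two upper bounds yields $\sigma(u)+\sigma(v)<2\theta+x_u+x_v$.
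As $u$ is high, $v$ is low.
But $\sigma(u)\leq\tau+x_u+x_v\leq\sigma(v)+x_u+x_v$, contradicting~\eqref{eq:jump}.
\end{proof}

Let $t$ be a sink in the component of $s$ in $G-X_\theta$.
By Lemma~\ref{lem:sphere}, $2\dist(t)<1-\theta$.
So $t$ is high by~\eqref{eq:sink}.
Let $g$ be the closest ancestor of $t$ that is not high, possibly $g=s$.
Let $U$ be the set of high vertices whose closest non-high ancestor is $g$.
If $g=s$, keep in $U$ only the vertices in the same branch of the tree as $t$.

By Claim~\ref{cl:high}, if $g\neq s$, then every edge of $G-X_\theta$ leaving $U$ ends at $g$.
If $g=s$, then the only edge that can leave $U$ is the tree edge from $s$ to that branch.
In either case, no cycle of $G-X_\theta$ contains both $s$ and $t$.

Finally, the linear program that minimizes $\sum_v w_vx_v$ under the hypotheses of the theorem is a relaxation of the problem.
It can be separated by minimum-cost flows, and its dual is the fractional packing of cycles.
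This gives the last sentence of the theorem.
\end{proof}

\section{A constant ratio for $2$-route multiway cuts}\label{sec:mw}

Fix an instance $(G,w,T)$ of \textsc{$2$-Route Node Multiway Cut}.
By subdividing edges with undeletable vertices, we may assume that no two terminals are adjacent.
Then $X$ is a solution if and only if every block of $G-X$ contains at most one terminal.

\subsection{Web inequalities}

A \emph{web} consists of the following:
\begin{itemize}
\item a set $A\subseteq T$;
\item $m\geq1$ pairwise disjoint vertex sets $Q_1,\dots,Q_m$, each with a \emph{center} $q_j\in Q_j$;
\item a set $I\subseteq A\times\{1,\dots,m\}$;
\item for each $(t,j)\in I$, a \emph{strand} $Z_{t,j}$, which is the union of a path in $G[Q_j]$ from $q_j$ to some vertex $v$ and a tie between $v$ and $t$.
\end{itemize}
The associated \emph{web inequality} is
\begin{equation}\label{eq:web}
\sum_{(t,j)\in I}x(Z_{t,j})\;\geq\;|I|-|A|-m+1 .
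\end{equation}

\begin{lemma}\label{lem:valid}
The indicator vector of every solution $X$ satisfies every web inequality.
\end{lemma}
\begin{proof}
Let $I'$ be the set of pairs whose strand avoids $X$.
We show that $|I'|\leq|A|+m-1$, and we may assume $I'\neq\emptyset$.
Let $Q'_j$ be the union of the paths of the strands $Z_{t,j}$ with $(t,j)\in I'$.
It is empty, or it is connected and contains $q_j$.
Choose a root in each component of $G-X$, so that one root is the center of a non-empty $Q'_{j_0}$.

For a block $B$ of $G-X$, let $\tp(B)$ be its vertex closest to the root.
For a terminal $t\notin X$, let $N_t$ be the union of the blocks containing $t$, and let $\tp(t)$ be the vertex of $N_t$ closest to the root.
If $(t,j)\in I'$, then $Q'_j$ meets $N_t$.
Since the sets $Q_j$ are disjoint, at most $|A|$ pairs of $I'$ satisfy $\tp(t)\in Q'_j$.

Consider any other pair $(t,j)\in I'$, and let $v$ be a vertex of $Q'_j\cap N_t$ closest to the root.
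As $v\neq\tp(t)$, there is a block $B$ containing $t$ and $v$ with $v\neq\tp(B)$.
By the choice of $v$, we have $\tp(B)\notin Q'_j$.
So the connected graph $Q'_j$ meets $B$ and lies strictly below $\tp(B)$.
This forces $j\neq j_0$.
It also determines $B$ from $j$, since of two such blocks each would be an ancestor of the other in the block tree.
The block $B$ contains only one terminal, so there are at most $m-1$ such pairs.
\end{proof}

The rest of the section proves the following lemma.

\begin{lemma}\label{lem:roc}
Given a rational $x\in[0,1]^{V(G)}$, one can find in polynomial time either a web inequality violated by $x$, or a solution of weight at most $300\vol(V(G))$.
\end{lemma}

Set $\eps:=1/300$.
We first delete the set $X_0$ of vertices with $x_v\geq\eps$, which has weight at most $300\vol(X_0)$.
From now on $G$ denotes the remaining graph, so $x_v<\eps$ for all $v$, and we write $W:=\vol(V(G))$.
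Any web of this graph is a web of the original one.

\subsection{Cutting around each terminal}\label{sec:cores}

Let $\gamma_t(v)$ be the minimum $x$-length of a tie between $v$ and the terminal $t$, and let
\[U_t:=\{v:\gamma_t(v)\leq1/3\}.\]
This set contains $t$ and its neighbors.
The sets $U_t$ may overlap, but the overlaps are easy to remove.

\begin{claim}\label{cl:gates}
One can find a violated web inequality, or sets $\Gamma_t$ of at most three vertices each such that the sets $U_t\setminus\Gamma_t$ are pairwise disjoint.
\end{claim}
\begin{proof}
We try to assign each pair $(t,v)$ with $v\in U_t$ to one of its two coordinates.
Each terminal may receive three pairs as a first coordinate, and each vertex may receive one pair as a second coordinate.
This is a bipartite matching problem.
If it has a solution, let $\Gamma_t$ be the set of vertices $v$ for which $(t,v)$ is assigned to $t$.

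Otherwise Hall's theorem yields a set $I$ of pairs with $|I|>3|A|+|Y|$, where $A$ and $Y$ are its sets of first and second coordinates.
Removing a pair whose second coordinate occurs only once preserves this inequality, so we may assume $|Y|\leq|I|/2$.
Take the web whose sets $Q_j$ are the singletons of $Y$, and whose strands are shortest ties.
The left-hand side of~\eqref{eq:web} is at most $|I|/3$, whereas
$|I|-|Y|-|A|>\frac23(|I|-|Y|)\geq|I|/3$.
\end{proof}

For each terminal $t$, we apply Theorem~\ref{thm:ss2} to $G[U_t]$, with source $t$ and sinks $\{v\in U_t:\gamma_t(v)>16\eps\}$.
We use the vector that is $0$ on $\Gamma_t\cup\{t\}$ and equals $x/(12\eps)$ elsewhere.
It is feasible, because a cycle through $t$ and a sink has $x$-length more than $16\eps$, of which $\Gamma_t\cup\{t\}$ contributes less than $4\eps$.
Let $X_t$ be the resulting solution. Then
\begin{equation}\label{eq:cost0}
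\sum_t w(X_t)\leq\frac{4}{12\eps}\sum_t\vol(U_t\setminus\Gamma_t)\leq100\,W .
\end{equation}

Let $K_t$ be the union of the blocks of $G[U_t]-X_t$ that contain $t$.
Every vertex $v$ of $K_t$ satisfies $\gamma_t(v)\leq16\eps$.
Indeed, either $v$ is $t$ or a neighbor of $t$, or $v$ lies on a cycle through $t$ in $G[U_t]-X_t$ and so is not a sink.

Suppose that $K_t$ and $K_{t'}$ share an edge $uv$, where $t\neq t'$.
Take the web with $A=\{t,t'\}$, $Q_1=\{u\}$, $Q_2=\{v\}$, and four shortest ties as strands.
The left-hand side of~\eqref{eq:web} is at most $64\eps$ and the right-hand side is $1$, so we are done.
We may thus assume that the graphs $K_t$ are edge-disjoint.

\begin{claim}\label{cl:ear}
Every path $P$ of $G-X_t$ with distinct ends in $K_t$ and $x(P)\leq68\eps$ is contained in $K_t$.
\end{claim}
\begin{proof}
Add to $P$ a shortest tie from each of its ends to $t$.
By Lemma~\ref{lem:centered} the result is $t$-centered, and its $x$-length is at most $100\eps=1/3$.
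Hence $V(P)\subseteq U_t$.
Now $K_t\cup P$ is a $t$-centered subgraph of $G[U_t]-X_t$, so it equals $K_t$.
\end{proof}

Let $H:=G-\bigcup_tX_t$.
An edge of $H$ receives the \emph{color} $t$ if it belongs to $K_t$, and it is \emph{blank} if it belongs to no $K_t$.
A cycle is \emph{mixed} unless its edges are all blank or all of the same color.
All edges of $H$ at a terminal $t$ have color $t$, so every cycle through two terminals is mixed.
It remains to hit the mixed cycles of $H$.

\subsection{Dismantling the colored graph}

We shrink $H$ in two ways.
We \emph{delete} vertices, which are added to the solution.
We also \emph{discard} edges that lie on no mixed cycle, which is free.
The notions below always refer to the current graph $H$.

Let $H_t$ be the graph formed by the edges of color $t$ and their ends.
Let $H_\circ$ be the spanning subgraph of blank edges, and let $\dist_\circ$ be the distance in $H_\circ$.
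A \emph{port} is a pair $(v,t)$ such that $v$ is incident with an edge of color $t$ and with an edge not of color $t$. We then call $v$ a \emph{port vertex}.
Two port vertices are \emph{close} if their distance in $H_\circ$ is less than $9\eps$.
The classes of the transitive closure of this relation are the \emph{clusters}.
The \emph{degree} of a color or of a cluster is the number of its ports.
As $H$ shrinks, ports only disappear, distances only grow, and clusters only split or shrink.

We repeatedly apply the first applicable rule among the following three.

\paragraph{Rule 1.}
If $H_t$ has an edge, but has no path between two distinct port vertices, then discard all edges of color $t$.

\medskip\noindent
This is safe, because a maximal subpath of color $t$ in a mixed cycle joins two distinct port vertices.

\paragraph{Rule 2.}
If a cluster $\{a\}$ has degree $1$, then delete the sphere in $H_\circ$ with center $a$ and radius $4\eps$.
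If $a$ survives, discard all edges of its component in $H_\circ$.

\medskip\noindent
The sphere separates $a$ from every other port vertex in $H_\circ$, so the discarded edges lie on no mixed cycle.
Since $a$ had a blank edge, the rule shrinks $H$. Afterwards $a$ is no longer a port vertex.

\medskip
When neither rule applies, let $\cB$ be the bipartite multigraph whose nodes are the clusters and the colors that still occur, and in which each port $(v,t)$ is an edge between $t$ and the cluster of $v$.
Its minimum degree is at least $2$.
A node is \emph{thin} if it has degree $2$, and \emph{thick} otherwise.
A \emph{thread} is a component of the subgraph induced by the thin nodes, so it is a path or a cycle.

Let $x'$ be obtained from $x$ by setting it to $0$ on the vertices of thick clusters.
Consider a thin node whose two ports are at the vertices $a$ and $b$.
If it is a cluster, its \emph{span} is $\dist_\circ(a,b)$, which is less than $9\eps$.
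If it is a color $t$, its \emph{span} is the distance from $a$ to $b$ in $H_t$ with respect to $x'$, which is finite by Rule~1.

\paragraph{Rule 3.}
Suppose that the spans of the nodes of some thread add up to at least $14\eps$.
For each node of this thread with span $\mu>0$, and ports at $a$ and $b$, compute a sphere with center $a$ as follows.
For a color $t$, work in $H_t$ with $x'$ and radius $\mu$.
For a cluster, work in $H_\circ$ with $x$ and radius $4\mu/9$.
Delete the lightest of these spheres.

\medskip\noindent
The deleted sphere meets every $a$--$b$ path in the graph where it was computed. In particular, it is not empty.

\begin{claim}\label{cl:unravel}
After an application of Rule 3, by the time Rules 1 and 2 are exhausted again, all ports of all nodes of the thread have disappeared, and so have all edges of its colors.
\end{claim}
\begin{proof}
At that time, each remaining port belongs to a color and to a cluster of degree at least $2$.
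So for each node of the thread, either both of its ports remain or neither does.
They cannot both remain for the node whose sphere was deleted.
If that node is a color, Rule~1 would apply.
If it is a cluster, $\{a\}$ would be a cluster of degree $1$.
Adjacent nodes share a port and the thread is connected, so no port of the thread remains.
By Rule~1, a color without ports has no edges.
\end{proof}

\begin{claim}\label{cl:cost}
The vertices deleted by Rules 2 and 3 have total weight at most $167\,W$.
\end{claim}
\begin{proof}
Every territory computed in $H_\circ$ lies at distance less than $4.5\eps$ from its center.

Let $a$ and $a'$ be the centers in two applications of Rule~2, in this order.
At the first application, $a'$ was a port vertex outside the cluster of $a$, so $\dist_\circ(a,a')\geq9\eps$.
Since distances only grow, the two territories are disjoint.
Hence Rule~2 costs at most $W/(4\eps)=75\,W$ in total.

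Consider an application of Rule~3.
For a color $t$ with span $\mu$, the weight of the sphere times $\mu$ is at most $\sum_{v\in V(H_t)}w_vx'_v$.
For a cluster, it is at most $\frac94\vol(B)$, where $B$ is the territory.
The lightest sphere thus weighs at most the sum of these bounds divided by $14\eps$.

The territories of clusters are pairwise disjoint over all applications of Rule~3. This follows as for Rule~2, using Claim~\ref{cl:unravel}.
By the same claim, each color takes part in at most one application.
When a vertex $v$ first contributes a positive amount through a color, it is not in a thick cluster, so it is incident with at most two colors.
It therefore contributes through at most two colors overall.
Hence Rule~3 costs at most $(2+\frac94)W/(14\eps)\leq92\,W$.
\end{proof}

Every rule shrinks $H$, so the process stops after polynomially many steps.
If no colored edge remains, then the deleted vertices, together with $X_0$ and the sets $X_t$, form a solution.
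By~\eqref{eq:cost0} and Claim~\ref{cl:cost}, its weight is at most $300\vol(X_0)+267\,W$, as required by Lemma~\ref{lem:roc}.

\subsection{Finding a violated inequality}

Assume now that no rule applies and that some colored edge remains.
Then $\cB$ is non-empty, and every thread has total span less than $14\eps$.
We construct a web whose inequality is violated.

\paragraph{Cells and groups.}
As in Mehlhorn's Steiner tree algorithm~\cite{Mehlhorn}, take a shortest-path forest of $H_\circ$ whose roots are the port vertices.
The tree rooted at $a$ is the \emph{cell} of $a$.
A \emph{link} between distinct port vertices $a$ and $b$ is an $a$--$b$ path of length less than $9\eps$ that consists of a path in the cell of $a$, one blank edge, and a path in the cell of $b$.

Consider a blank path of length less than $9\eps$ between two port vertices.
Each of its edges that joins two different cells yields a link that is no longer than this path.
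So the clusters are exactly the components of the graph of links.
Moreover, a thin cluster $\{a,b\}$ with $a\neq b$ has a link whose length is its span.

We split each thick cluster into \emph{groups}.
Each group will have at least three ports, and a \emph{hub} from which every member can be reached by at most two links between members.
To do so, root a spanning tree of links of the cluster.
As long as at least three ports remain, take a deepest vertex whose remaining subtree has at least three ports.
Remove this subtree as a group, with that vertex as its hub.
Each subtree hanging from the hub has at most two ports, hence at most two vertices.
At most two vertices are left at the end. We add them to a group whose hub is a child of one of them.

Each thin cluster is a group by itself.
Let $\cB'$ be defined like $\cB$, with groups in place of clusters.
It has minimum degree at least $2$, and it has the same thin nodes and threads as $\cB$.

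\paragraph{Construction.}
Let $A$ consist of all thick colors, together with one color from each thread that is a cycle or whose two outgoing edges both lead to thick groups.
Let $J_1,\dots,J_m$ be the components of $\cB'-A$.
Each of them is a tree containing a group.
It is either a subpath of a thread, or one thick group with subpaths of threads attached to it.

Let $Q_j$ be the union of the cells of the members of the groups in $J_j$, and of the sets $V(H_t)$ for the colors $t$ in $J_j$.
These sets are pairwise disjoint.
Indeed, a vertex of $H_t$ either is a port vertex, in a group adjacent to $t$, or has only edges of color $t$ and lies in no cell.
Let $q_j$ be the hub of the thick group of $J_j$ if there is one, and any member of a group of $J_j$ otherwise.

Consider a port $(v,t)$ with $t\in A$, and let $j$ be such that $v\in Q_j$.
We can walk from $q_j$ to $v$ inside $Q_j$, using at most two links followed by paths that realize the spans of distinct nodes of one thread.
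Passing from $x'$ to $x$ lengthens the latter paths by less than $\eps$ in total.
This is because a thin color contains only two port vertices, and at most two ports of a thread lie in thick clusters.
So the walk has length less than $18\eps+14\eps+\eps$.
It contains a $q_j$--$v$ path $P_{v,t}$ with $x(P_{v,t})<34\eps$ that uses no color of $A$.

Two distinct ports $(v,t)$ and $(v',t)$ with $t\in A$ cannot have their vertices in the same set $Q_j$.
Otherwise $P_{v,t}\cup P_{v',t}$ would contain a $v$--$v'$ path of $x$-length less than $68\eps$ with no edge of color $t$, contradicting Claim~\ref{cl:ear}.
In particular, no thread is a cycle.

For each port $(v,t)$ with $t\in A$ and $v\in Q_j$, we put $(t,j)$ in $I$.
Its strand is the union of $P_{v,t}$ and a shortest tie between $v$ and $t$ in $G$.
By the previous paragraph, $I$ has exactly one element for each edge of $\cB'$ incident with $A$.

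\paragraph{Violation.}
Each such vertex $v$ is in $K_t$, so every strand has $x$-length less than $34\eps+16\eps=1/6$.
Let $\Delta$ be the sum of the degrees of the thick nodes of $\cB'$.
Every thin color of $A$ has two ports, and its thread uses two edges at thick groups.
Hence $|I|\leq\Delta$.
Since the graphs $J_j$ are trees,
\[
|I|-|A|-m=|E(\cB')|-|V(\cB')|=\frac12\sum_{u\text{ thick}}(\deg(u)-2)\geq\frac{\Delta}{6}\geq\frac{|I|}{6}\geq\sum_{(t,j)\in I}x(Z_{t,j}).
\]
So~\eqref{eq:web} is violated.
This completes the proof of Lemma~\ref{lem:roc}.

\subsection{Wrap-up}

\begin{proof}[Proof of Theorem~\ref{thm:mw}]
Let $G$ be the input graph again.
For an integer $\beta$, consider the set of vectors $x\in[0,1]^{V(G)}$ that satisfy $\sum_vw_vx_v\leq\beta$ and all web inequalities.
The coefficients of a web inequality are integers of absolute value $\Oh(n^2)$.
We run the ellipsoid method on this set.
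If a queried point violates a bound or the budget constraint, we return that constraint.
Otherwise we call Lemma~\ref{lem:roc}.
In polynomial time, either some call produces a solution of weight at most $300\beta$, or the set is proved to be empty.
In the latter case, every solution has weight more than $\beta$ by Lemma~\ref{lem:valid}.

The set is empty for $\beta=-1$ and non-empty for $\beta=w(V(G))$.
By binary search, we find a value $\beta$ for which a solution is produced, while the set for $\beta-1$ is empty.
The optimum is then at least $\beta$, so this solution is a $300$-approximation.
The edge-deletion version follows from the reductions in Section~\ref{sec:intro}.
\end{proof}

\end{document}
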